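\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact solution of unrestricted prudent polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A prudent polygon is a walk on the square lattice that never steps towards a visited vertex and ends next to its starting point. Schwerdtfeger enumerated the two-sided and three-sided subclasses. We treat the full class. We write its half-perimeter generating function as an explicit sum of algebraic series and prove that it is not D-finite. The number of prudent polygons of half-perimeter $n$ is shown to be asymptotically $C_*\,\mu^n\exp(-\kappa n^{1/3})\,n^{-5/6},$ where $\mu=4.41718\ldots$ is an algebraic number and $\kappa=0.9286\ldots$ is explicit.
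\end{abstract}

\section{Introduction}
Since no exact enumeration of self-avoiding walks or polygons is known, much work has gone into large subclasses that can be counted. A walk on the square lattice is \emph{prudent} if none of its steps points towards a previously visited vertex. Such a walk always ends on the boundary of its \emph{box}, the smallest rectangle containing it. Restricting the sides of the box that the walk may use gives the one-, two- and three-sided prudent walks. Duchi \cite{Duc} counted the two-sided walks. Bousquet-M\'elou \cite{Bou} counted the three-sided ones and showed that their generating function is not \emph{D-finite}, that is, it solves no non-trivial linear differential equation with polynomial coefficients. P\'etr\'elis, Sun and Torri \cite{PST} found the scaling limit of unrestricted prudent walks under the uniform measure.

A \emph{prudent polygon} (PP) of half-perimeter $n\ge2$ is a prudent walk of $2n-1$ steps from the origin to one of its four neighbours. Schwerdtfeger \cite{Sch} solved two subclasses. Two-sided PPs have an algebraic generating function and growth rate $3.38\ldots.$ Three-sided PPs have a non-D-finite generating function and growth rate $4.09\ldots.$ In both cases the subexponential factor is $n^{-3/2}.$ For the full class he derived functional equations with three catalytic variables and left their solution open. Garoni, Guttmann, Jensen and Dethridge \cite{GGJD} computed about 500 terms of the series. They estimated the growth rate as $4.415\pm0.001$ and tentatively proposed an exponent corresponding to a factor $n^{-9/2}.$ They also gave evidence that the anisotropic generating function is not D-finite. To our knowledge, not even the growth rate has been determined since. For the enumeration by area see \cite{BFG}.

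\smallskip
In this paper we solve the full class. Let $pp^{(n)}$ be the number of all PPs of half-perimeter $n,$ and let $PP(t)=\sum_n pp^{(n)}t^n.$ We give an explicit expression for $PP(t),$ show that it is not D-finite, and prove that
\[
pp^{(n)}\sim C_*\,\mu^n\,\ee^{-\kappa n^{1/3}}\,n^{-5/6},\qquad \mu=4.41718\ldots,\quad \kappa=0.9286\ldots,\quad C_*>0 .
\]
So the growth rate lies outside the estimated interval, and the subexponential factor is not a power of $n.$

We cut a polygon into partially directed walks in strips. For prudent walks this decomposition is due to Beffara, Friedli and Velenik \cite{BFV}, and it is also the basis of \cite{PST}. The stretched exponential comes from a competition between the cost of confining a long walk to a strip and the cost of widening the strip. This mechanism is known for Dyck paths and random walks penalised by their height \cite{Gut,BGJL}, see also \cite{Bac}. For such Dyck paths it gives the same power $n^{-5/6}.$ The additional difficulty here is that the strip is built by the walk itself.

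\smallskip
\noindent
\textbf{Outline:} Section \ref{Feq} derives the functional equations and Section \ref{Sol} solves them. In Section \ref{Ana} we state the main theorem and reduce it to a perturbed renewal equation. That equation is analysed in Section \ref{Asy}.

\section{Functional equations}\label{Feq}
A step is \emph{inflating} if it enlarges the box. A \emph{move} is an inflating step followed by a straight, possibly empty, \emph{run} of non-inflating steps along the side just created. We speak of north, west, south and east moves according to the inflating step.

\begin{lemma}\label{moves}
A walk is prudent if and only if it is a concatenation of moves.
\end{lemma}
\begin{proof}
An inflating step points away from the box, and its endpoint is the only visited vertex on the new side. So every step of a move is prudent. Conversely, the first step of a walk is inflating. After a move, a non-inflating step that does not start or continue the run either reverses the run or points across the previous box. Neither is prudent, since every row and column of a box contains a visited vertex.
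\end{proof}

A move can always be followed by one in the same direction, and never by one in the opposite direction. It can be followed by a perpendicular move exactly if it ends in the appropriate corner of the box. A maximal sequence of moves in one direction is called a \emph{phase}. During a phase the transversal dimension $m$ of the box is constant. Give weight $x$ to the inflating steps of a phase and weight $z$ to the other steps, and let $T_m=(z^{|i-j|})_{0\le i,j\le m}.$ Then
\[
e_m(x)=\sum_{k\ge1}x^k\,(T_m^k)_{0,0},\qquad c_m(x)=\sum_{k\ge1}x^k\,(T_m^k)_{0,m}
\]
count the phases that start on one boundary line of the strip and end on the same line and on the opposite line, respectively. Throughout the paper $t=z^2,$ and we usually suppress the argument $z.$

Consider prudent walks without east moves. We give the inflating step of a west, south and north move the weight $X,$ $Y$ and $zY,$ respectively, and all other steps the weight $z.$ Thus $X$ marks the width and $Y$ the height of the box. We use four generating functions.
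\begin{itemize}
\item $S(X,Y)$ counts the walks ending with a south move in the south-west corner.
\item $N(X,Y)$ counts the walks ending with a north move in the north-west corner.
\item $L^-(X,Y)$ and $L^+(X,Y)$ count the empty walk and the walks ending with a west move in the south-west and north-west corner, respectively.
\end{itemize}
Walks of height zero occur in both $L^-$ and $L^+.$ We write $S_w(Y)=[X^w]S$ and $S^{(h)}(X)=[Y^h]S,$ and likewise for other series.

\begin{lemma}\label{system}
We have
\begin{align}
S&=\sum_{w\ge0}e_w(Y)L^-_w(Y)X^w,\qquad N=\sum_{w\ge0}e_w(zY)L^+_w(Y)X^w,\label{eqSN}\\
L^-&=\frac1{1-X}+\sum_{h\ge1}\bigl(e_h(X)S^{(h)}(X)+c_h(X)N^{(h)}(X)\bigr)Y^h,\label{eqLm}\\
L^+&=\frac1{1-X}+\sum_{h\ge1}\bigl(e_h(X)N^{(h)}(X)+c_h(X)S^{(h)}(X)\bigr)Y^h,\label{eqLp}\\
PP(t)&=8t\sum_{w\ge0}c_w(t)L_w^+(z)z^w.\label{eqPP}
\end{align}
The series $S$ and $L^-$ are even in $z.$
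\end{lemma}
\begin{proof}
Equations \eqref{eqSN}--\eqref{eqLp} follow by removing the last phase. The term $1/(1-X)$ counts the walks of height zero.

The last step of a PP cannot point towards the origin. By symmetry, exactly one eighth of all PPs therefore end with the step $(1,1)\to(1,0).$ This step is not inflating, so it belongs to the run of an east move whose inflating step is $(0,a)\to(1,a)$ with $a\ge1.$ That move is the only east move. The move before it is vertical, and since $a\ge1$ it is a north move ending in the north-east corner. So the PP consists of a walk counted by $L^+,$ a north phase crossing its strip, one east step and $a$ south steps. Every such concatenation is a PP. The number $a$ equals the number of north moves, so the extra factor $z$ per north move pays for the final descent. The east step and the closing edge give a factor $t.$ Setting $X=Y=z$ yields \eqref{eqPP}.

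Finally, consider a walk with $a$ north moves that ends in the south-west corner of a $w\times h$ box. Its length $\ell$ is congruent to $w+h-a$ modulo 2, so its exponent $\ell-w-h+a$ of $z$ is even.
\end{proof}

\section{Solution by the kernel method}\label{Sol}
The kernel equation of a phase is
\begin{equation}\label{kernel}
(1-z\lambda)(1-z/\lambda)=(1-t)x.
\end{equation}
Its power series solution is
\[
\lambda(x)=\frac{1+t-(1-t)x-\sqrt{(1+t-(1-t)x)^2-4t}}{2z}.
\]
Put
\[
E(x)=\frac{\lambda(x)}{z}-1,\qquad b(x)=\frac{z\lambda E}{1-z\lambda}=\frac{\lambda-z}{\lambda^{-1}-z},\qquad \hat x=\hat x(z)=\frac{1-z}{1+z}.
\]
Equation \eqref{kernel} is equivalent to $E=x(1+E)+tE^2/(1-t).$ Hence $E$ and $b$ are series in $t$ and $x$ with non-negative coefficients, both are divisible by $x,$ and $[x]E=1.$ For $0<z<1$ their radius of convergence in $x$ is $\hat x.$ At $x=\hat x$ we have $\lambda=b=1$ and $E=(1-z)/z.$

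\begin{lemma}\label{strip}
Let $d_0=E$ and $d_k=E(1-b)(-b)^{k-1}$ for $k\ge1.$ Then
\begin{equation}\label{ec}
e_m=E\,\frac{1-b\lambda^{2m}}{1-b^2\lambda^{2m}}=\sum_{k\text{ even}}d_k\lambda^{km},\qquad
c_m=E\,\frac{(1-b)\lambda^{m}}{1-b^2\lambda^{2m}}=\sum_{k\text{ odd}}d_k\lambda^{km}.
\end{equation}
\end{lemma}
\begin{proof}
The series $\phi_i=\sum_{k\ge1}x^k(T_m^k)_{0,i}$ form the unique solution of the system $\phi_i=xz^i+x(T_m\phi)_i,$ $0\le i\le m.$ Summing two geometric progressions and using \eqref{kernel} gives
\[
\sum_{j=0}^m z^{|i-j|}\lambda^j=\frac{\lambda^i}{x}-\frac{z^i+b\lambda^mz^{m-i}}{E}.
\]
This identity and its mirror image show that $\phi_i=E(\lambda^i-b\lambda^{2m-i})/(1-b^2\lambda^{2m})$ solves the system. Take $i=0$ and $i=m.$
\end{proof}

We record two consequences. First, $e_m$ increases coefficientwise to $E$ as $m\to\infty,$ because widening the strip only adds walks. Second, let $0<z'<1$ and $0<x'<\hat x(z'),$ and let $\lambda'<1$ be the value of $\lambda$ at $(z',x').$ Then, uniformly for complex $|z|\le z'$ and $|x|\le x',$
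\begin{equation}\label{bounds}
e_m-E=O(\lambda'^{\,2m}),\qquad c_m=O(\lambda'^{\,m}),\qquad c_m-d_1\lambda^m=O(\lambda'^{\,3m}).
\end{equation}

\begin{theorem}\label{explicit}
The half-perimeter generating function of all prudent polygons is
\begin{equation}\label{gf}
PP(t)=8t\sum_{j\ge1}\ \sum_{k_1,\ldots,k_{2j-1}}\frac{1}{1-y_{2j}}\prod_{i=1}^{2j-1}d_{k_i}(y_i)
=8t^2+16t^3+48t^4+152t^5+\ldots.
\end{equation}
The inner sum is over all non-negative integers with $k_1$ odd and $k_3,k_5,\ldots$ even. The $y_i$ are the algebraic series in $t$ given by $y_1=t$ and
\[
y_{2i}=z\prod_{l=1}^{i}\lambda(y_{2l-1})^{k_{2l-1}},\qquad
y_{2i+1}=z^{\varepsilon_i}\prod_{l=1}^{i}\lambda(y_{2l})^{k_{2l}},
\]
where $\varepsilon_i=2$ if $k_2+k_4+\dots+k_{2i}$ is even and $\varepsilon_i=1$ otherwise.
\end{theorem}
\begin{proof}
Inserting \eqref{ec} into Lemma \ref{system} gives
\begin{gather*}
PP(t)=8t\sum_{k\text{ odd}}d_k(t)L^+(z\lambda(t)^k,z),\\
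S=\sum_{k\text{ even}}d_k(Y)L^-(X\lambda(Y)^k,Y),\qquad
N=\sum_{k\text{ even}}d_k(zY)L^+(X\lambda(zY)^k,Y),\\
L^+=\frac1{1-X}+\sum_{k\text{ even}}d_k(X)N(X,Y\lambda(X)^k)+\sum_{k\text{ odd}}d_k(X)S(X,Y\lambda(X)^k).
\end{gather*}
The equation for $L^-$ is the last one with $N$ and $S$ exchanged. Iteration gives \eqref{gf}, where $\varepsilon_i$ records whether the current series is $N$ or $S.$ Since $\lambda=z(1+E),$ each $y_i$ is a series in $t$ divisible by $t.$ Hence $d_k(y_i)$ is divisible by $t^{\max(k,1)},$ and the iteration converges as a formal power series.
\end{proof}

\section{Analytic properties of the generating function}\label{Ana}
The growth rate is governed by the two algebraic series
\[
x_1(t)=z\lambda(t)=t\bigl(1+E(t)\bigr),\qquad x_2(t)=z\lambda(x_1)=t\bigl(1+E(x_1)\bigr).
\]
Both have non-negative coefficients and begin with $t+t^2.$

\begin{lemma}\label{critical}
There is a unique $\zeta\in(0,1)$ such that $t<x_1<x_2=\hat x$ at $z=\zeta.$ It is the root $\zeta=0.475803\ldots$ of
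\begin{equation}\label{poly}
2z^{11}+2z^{10}-z^9-6z^8+16z^6+18z^5-8z^4-10z^3-2z^2+7z-2.
\end{equation}
At $z=\zeta$ the equation $E(x_*)E(\hat x)=1$ has a unique solution $x_*\in(0,\hat x),$ and
\[
x_1=\frac{2\zeta(1-\zeta-\zeta^2-\zeta^3)}{(1-\zeta^2)^2}=0.3022\ldots\ <\ x_*=\frac{\zeta(1-\zeta-\zeta^2)}{(1-\zeta)(1-\zeta^2)}=0.3494\ldots.
\]
\end{lemma}
\begin{proof}
As $z$ grows, $\hat x$ decreases, while $t<x_1<x_2$ increase and stay finite as long as $x_1\le\hat x.$ So $x_2$ is the first of the three to reach $\hat x.$ Direct evaluation shows that this happens between $z=0.4758$ and $z=0.4759.$ By \eqref{kernel},
\[
x_1+t/x_1=1+t^2,\qquad x_2+t/x_2=1+t-(1-t)x_1.
\]
With $x_2=\hat x$ the second equation gives the value of $x_1,$ and then the first gives \eqref{poly}. The equation for $x_*$ reads $\lambda(x_*)=\zeta/(1-\zeta).$ This number lies in $(\zeta,1),$ and \eqref{kernel} gives $x_*.$
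\end{proof}

Put $t_c=\zeta^2.$ By the lemma, $x_1$ and $x_2$ have radius of convergence greater than $t_c.$ With $\Delta(t)=x_2(t)-\hat x(\sqrt t)$ we define
\[
r=\frac{x_1(t_c)}{x_*}=0.86502\ldots,\qquad \Lambda=-\log r,\qquad A=\frac{\pi^2}{\zeta(1-\zeta^2)\Delta'(t_c)}=5.643\ldots.
\]
We can now state the main result.

\begin{theorem}\label{main}
There is a constant $C_*>0,$ given in \eqref{amplitude}, such that
\begin{equation}\label{asymp}
pp^{(n)}\sim C_*\,\mu^n\,\ee^{-\kappa n^{1/3}}\,n^{-5/6}\qquad(n\to\infty),
\end{equation}
where
\[
\mu=\zeta^{-2}=4.41718\ldots,\qquad \kappa=\tfrac32\,(2A\Lambda^2)^{1/3}=0.9286\ldots.
\]
For some $t_1>t_c$ the function $PP(t)$ is analytic in the slit disc $\{|t|<t_1\}\setminus[t_c,t_1).$ It is not D-finite.
\end{theorem}

\noindent
\textbf{Remark.} \textit{i)} Three-sided PPs are thus exponentially rare among all PPs. In our notation, the dominant singularities found in \cite{Sch} for two-sided and three-sided PPs solve $t=\hat x$ and $x_1=\hat x.$ The equation $x_2=\hat x$ continues this pattern.\\
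\textit{ii)} Identifying two variables preserves D-finiteness \cite{Lip}. So the anisotropic generating function is not D-finite either, as expected in \cite{GGJD}.\\
\textit{iii)} The first three Neville extrapolations of the ratios $pp^{(n)}/pp^{(n-1)}$ reported in \cite{GGJD} are $4.4107,$ $4.4128$ and $4.4136.$ The right side of \eqref{asymp} gives about $4.410,$ $4.412$ and $4.413$ at $n=500.$ This comparison is not used in the proof.

\smallskip
The proof occupies the rest of this section and the next one. The letters $C$ and $c$ denote positive constants that may change from line to line. We begin with a domain of convergence, the open set
\[
\mathcal D=\{(z,X,Y):\ 0<z<1,\ \ 0<X,Y<\hat x(z),\ \ E(X)E(Y)<1\}.
\]
By Lemma \ref{critical},
\begin{equation}\label{inD}
(\zeta,X,Y)\in\mathcal D\quad\text{whenever } 0<X\le x_*\text{ and }0<Y<\hat x(\zeta).
\end{equation}

\begin{lemma}\label{conv}
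The series $S$ and $L^-$ converge on $\mathcal D.$ The series $N$ and $L^+$ converge at $(z,X,Y)$ if $(z,X,\lambda(X)Y)\in\mathcal D.$
\end{lemma}
\begin{proof}
Fix $z$ and $X<\hat x,$ drop them from the notation, and put $\lambda=\lambda(X)\in(z,1).$ Restrict all four series to walks with at most $M$ steps. Removing the last phase and using $e_m\le E$ and $c_h(X)\le C\lambda^h,$ we get
\begin{align*}
S(Y)&\le E(Y)L^-(Y),& L^-(Y)&\le C+E(X)S(Y)+CN(\lambda Y),\\
N(Y)&\le E(zY)L^+(Y),& L^+(Y)&\le C+E(X)N(Y)+CS(\lambda Y),
\end{align*}
with $C$ independent of $M.$ Let $(z,X,Y_0)\in\mathcal D.$ For $Y\le Y_0$ the increasing function $F=S+N$ then satisfies
\[
F(Y)\le CE(Y)\bigl(1+F(\lambda Y)\bigr).
\]
If $Y$ is so small that $CE(Y)\le1/2,$ this gives $F(Y)\le1.$ Finitely many further applications bound $F(Y_0)$ independently of $M.$ This proves the first assertion. The second follows from the first and the two inequalities for $N$ and $L^+,$ since $E(X)E(zY)\le E(X)E(\lambda Y)<1.$
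\end{proof}

Next we remove everything after the last south phase. Define
\[
Q(t)=S(x_1,x_2)=\sum_{w\ge0}Q_w(t),\qquad Q_w(t)=x_1^wS_w(x_2).
\]
These are series in $t$ with non-negative coefficients, and they converge for $|t|<t_c.$

\begin{lemma}\label{reduction}
We have $PP=KQ+K_0,$ where $K$ and $K_0$ have radius of convergence greater than $t_c,$ and
\[
K(t)=\frac{8t\,d_1(t)\,d_1(x_1)}{1-E(t)E(x_1)},\qquad K(t_c)>0.
\]
\end{lemma}
\begin{proof}
Write $\equiv$ for equality up to a series in $z$ with radius of convergence greater than $\zeta.$ We claim that
\begin{align*}
PP(t)&\equiv 8t\,d_1(t)L^+(x_1,z),\\
N(x_1,z)&\equiv E(t)L^+(x_1,z),\\
L^+(x_1,z)&\equiv E(x_1)N(x_1,z)+d_1(x_1)S(x_1,x_2).
\end{align*}
By Lemma \ref{system} and \eqref{bounds}, the omitted terms are dominated for $|z|\le z'$ by constant multiples of
\[
\frac1{1-x_1},\qquad L^+\bigl(x_1\lambda(t)^2,z\bigr),\qquad N\bigl(x_1,z\lambda(x_1)^2\bigr),\qquad S\bigl(x_1,x_2\lambda(x_1)^2\bigr),
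\]
evaluated at $z'.$ At $z=\zeta$ both $z\lambda(x_1\lambda(t)^2)$ and $x_2\lambda(x_1)^2$ are smaller than $x_2=\hat x.$ So by \eqref{inD} the conditions of Lemma \ref{conv} hold for the last three series. As $\mathcal D$ is open, they still hold for some $z'>\zeta.$ This proves the claim. Now solve for $PP(t).$ The series $E(t)E(x_1)$ has non-negative coefficients and is smaller than 1 at $t_c,$ so the denominator of $K$ has no zero in a slightly larger disc.
\end{proof}

The next lemma replaces the strips of the west phases by half-planes.

\begin{lemma}\label{source}
The series $R(X,Y)=L^-(X,Y)-E(X)S(X,Y)$ is analytic in $(z,X,Y)$ in a polydisc whose radii exceed $\zeta,$ $x_*$ and $\hat x(\zeta),$ respectively.
\end{lemma}
\begin{proof}
By \eqref{eqLm} and \eqref{bounds}, on the polydisc with radii $(z',X',Y')$ the sum over $h$ that represents $R-1/(1-X)$ is dominated by a multiple of $(S+N)(X',\lambda(X')Y'),$ evaluated at $z'.$ Since $\lambda(x_*)<1,$ Lemma \ref{conv} and \eqref{inD} show that this is finite for $(z',X',Y')$ near $(\zeta,x_*,\hat x(\zeta)).$
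\end{proof}

Write $E(X)=\sum_kE_kX^k.$ Then
\begin{equation}\label{rec}
S_w=e_w(Y)L^-_w,\qquad L_w^-=R_w+\sum_{k=1}^wE_kS_{w-k}.
\end{equation}
The $e_m$ are rational in $t$ and $x.$ With $Y=x_2,$ the recurrence \eqref{rec} therefore continues all $Q_w$ meromorphically to one disc of radius greater than $t_c.$ The poles of $Q_w$ are among those of $e_0(x_2),\ldots,e_w(x_2).$

\medskip
\noindent
\textbf{A local coordinate.} Near $t_c$ put $\lambda(x_2)=\ee^{\ii\theta}.$ By \eqref{kernel}, $2z(1-\cos\theta)=(1-t)\Delta(t).$ So $\theta^2$ is an analytic local coordinate, real for real $t,$ and
\begin{equation}\label{ttheta}
\log(t/t_c)=A\theta^2/\pi^2+O(\theta^4).
\end{equation}
Let $\mathcal U$ be the neighbourhood of $t_c$ that corresponds to a sufficiently small disc around $\theta=0.$ Real values of $\theta$ correspond exactly to real $t\ge t_c.$

For fixed $z,$ the function $\log\bigl((\ee^{\ii\theta}-z)/(\ee^{-\ii\theta}-z)\bigr)$ is odd in $\theta.$ Hence $b(x_2)=\ee^{2\ii\omega\theta},$ where $\omega=\omega(t)$ is analytic in $\mathcal U,$ real for real $t,$ and
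\[
\omega_0:=\omega(t_c)=1/(1-\zeta).
\]
Moreover $E^2/b=(1-t)x/t$ by \eqref{kernel}. With the analytic function $B(t)=\sqrt{(1-t)x_2/t},$ formula \eqref{ec} becomes
\begin{equation}\label{eta}
e_m(x_2)=B\,(1+\eta_m),\qquad 1+\eta_m=\frac{\sin((m+\omega)\theta)}{\sin((m+2\omega)\theta)}=\cos\omega\theta-\sin\omega\theta\,\cot((m+2\omega)\theta).
\end{equation}
In particular
\begin{equation}\label{etabound}
|\eta_m|\le C|\theta|\left(1+\frac1{\dist((m+2\omega)\theta,\pi\mathbb Z)}\right).
\end{equation}
At $t_c$ we have $B=E(\hat x)$ and $\eta_m=-\omega_0/(m+2\omega_0).$ So each single $Q_w$ is analytic at $t_c,$ and by Pringsheim's theorem its radius of convergence exceeds $t_c.$

\medskip
\noindent
\textbf{A renewal equation.} For $t\in\mathcal U$ let $X_*(t)$ be the analytic solution of $B\,E(X_*)=1$ with $X_*(t_c)=x_*.$ Put
\begin{gather*}
p(y)=\sum_{k\ge1}p_ky^k=B\,E(X_*y),\qquad f(y)=\sum_{m\ge0}f_my^m=R(X_*y,x_2),\\
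u_m=X_*^mL_m^-(x_2),\qquad v_m=(1+\eta_m)u_m.
\end{gather*}
Then $p(1)=1,$ and \eqref{rec} reads
\begin{equation}\label{renewal}
Q_w=B\,(x_1/X_*)^w\,v_w,\qquad u_m=f_m+\sum_{k=1}^mp_kv_{m-k}.
\end{equation}
Note that $(x_1/X_*)^w=r^w\exp(O(w|\theta|^2)).$

At $t_c$ the $p_k$ are non-negative and $p_1>0.$ So $y=1$ is the only zero of $1-p$ in $|y|\le1,$ and it is simple. By Lemma \ref{source} and Rouch\'e's theorem there is $q<1$ such that, for all $t\in\mathcal U,$ the functions $f$ and $p$ are analytic in $|y|\le1/q$ and $1-p$ has no further zero there. Let $a_m=[y^m]\,f/(1-p)$ and $\alpha_m=[y^m]\,p/(1-p).$ Inserting $v_j=u_j+\eta_ju_j$ into \eqref{renewal} and passing to generating functions gives
\begin{equation}\label{volterra}
u_m=a_m+\sum_{j<m}\alpha_{m-j}\,\eta_ju_j.
\end{equation}
With $\alpha=1/p'(1)$ and $a=\alpha f(1),$ we have uniformly in $\mathcal U$
\begin{equation}\label{expo}
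|f_m|+|p_m|+|a_m-a|+|\alpha_m-\alpha|\le Cq^m.
\end{equation}
Induction in \eqref{volterra} yields
\begin{equation}\label{gronwall}
|u_m|\le C\prod_{j<m}(1+C|\eta_j|).
\end{equation}

\begin{lemma}\label{slit}
For some $t_1>t_c$ the $Q_w$ are analytic in $\{|t|<t_1\}\setminus[t_c,t_1),$ and $\sum_w|Q_w|$ converges compactly there.
\end{lemma}
\begin{proof}
The map $\theta\mapsto2\omega\theta$ is real on the real axis and has derivative $2\omega_0+O(\theta^2).$ Hence $|\im((j+2\omega)\theta)|\ge(j+1)|\im\theta|.$ On a compact set of non-real $\theta,$ \eqref{etabound} thus gives $|\eta_j|\le C|\theta|+C'/(j+1),$ where only $C'$ depends on the set. By \eqref{gronwall}, $|Q_w|$ is at most $r^w\ee^{Cw|\theta|}$ times a polynomial in $w.$ This is summable if $\mathcal U$ is small enough.

Since $x_2=t+t^2+\ldots$ has non-negative coefficients, $|x_2(t)|<\hat x(\zeta)$ for $|t|\le t_c,$ $t\ne t_c.$ So for $t_1$ close to $t_c,$ the triple $(|z|,|x_1|,|x_2|)$ is bounded on $\{|t|<t_1\}\setminus\mathcal U$ by a single point of $\mathcal D.$ There Lemma \ref{conv} applies.
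\end{proof}

\section{The asymptotic number of prudent polygons}\label{Asy}
The first pole of $e_w(x_2)$ lies near $\theta=\pi/w.$ Close to that point, $\eta_j$ is small except for $j$ near $0$ and near $w.$ Put
\[
\delta_j=\frac1{j+1}+\frac1{w-j+1},\qquad \Pi_m=\exp\Bigl(\alpha\sum_{j<m}\eta_j\Bigr),\qquad \tilde u_m=\frac{u_m}{\Pi_m}.
\]
The following lemma connects the two ends of the range. It is in the spirit of Levinson's theorem for difference equations \cite{BL}.

\begin{lemma}\label{levinson}
Let $t\in\mathcal U$ and suppose that $|\eta_j|\le M\delta_j$ for $0\le j\le w.$ Then, with $C$ depending on $M$ but not on $t$ or $w,$
\begin{enumerate}
\item $|\Pi_j/\Pi_m|\le C(m-j+1)^C$ and $|\tilde u_m|\le C$ for $0\le j\le m\le w,$
\item $|\tilde u_m-\tilde u_{m'}|\le C/k$ for $k\ge1$ and $k\le m,m'\le w-k.$
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $\Pi_j/\Pi_m$ follows from $\sum_{j\le i<m}\delta_i\le2+2\log(m-j+1).$ Note also that $\delta_j\le(m-j+1)\delta_m$ for $j\le m.$ Put
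\[
Z_m=a+\alpha\sum_{j<m}\eta_ju_j,\qquad \tilde Z_m=\frac{Z_m}{\Pi_m},\qquad M_m=\max\Bigl(1,\ 2\max_{j\le m}|\tilde Z_j|,\ \max_{j<m}|\tilde u_j|\Bigr).
\]
By \eqref{volterra} and \eqref{expo},
\[
|\tilde u_m-\tilde Z_m|\le Cq^m(m+1)^C+C\sum_{j<m}q^{m-j}(m-j+1)^C\delta_j|\tilde u_j|\le C\delta_mM_m.
\]
From $Z_{m+1}=Z_m+\alpha\eta_mu_m$ we get
\[
\tilde Z_{m+1}=\ee^{-\alpha\eta_m}\bigl((1+\alpha\eta_m)\tilde Z_m+\alpha\eta_m(\tilde u_m-\tilde Z_m)\bigr)=\tilde Z_m+O(\delta_m^2M_m).
\]
Furthermore $|\tilde u_m|\le(\frac12+C\delta_m)M_m\le(1+C^2\delta_m^2)M_m.$ Hence $M_{m+1}\le(1+C\delta_m^2)M_m.$ Since $\sum_m\delta_m^2$ is bounded independently of $w,$ so is $M_m.$ For $m\le m'$ the last two displays now give
$|\tilde u_m-\tilde u_{m'}|\le C\bigl(\delta_m+\delta_{m'}+\sum_{m\le i<m'}\delta_i^2\bigr)\le C/k.$
\end{proof}

In the following definitions and in Lemma \ref{atcritical}, $p$ and $f$ are taken at $t=t_c.$ Differentiating \eqref{kernel} gives
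\[
\nu:=p'(1)=\frac{1-\zeta-\zeta^2}{1-2\zeta},\qquad \gamma:=\frac{\omega_0}{\nu}\approx0.31.
\]
For $|y|<1$ let
\[
\chi(y)=\exp\left(-\omega_0\int_0^y\frac{p(x)}{1-p(x)}\,\frac{dx}{x}\right).
\]
Near $y=1$ this is $(1-y)^\gamma$ times an analytic function, whose value $\chi_1$ at 1 is positive. Since $2\omega_0>1$ and $\gamma<1,$ the integral
\[
I(y)=\int_0^y\left(\frac{x^{2\omega_0}f(x)}{p(x)}\right)'\frac{dx}{\chi(x)}
\]
converges for $0\le y\le1.$ We write $\psi=\Gamma'/\Gamma.$

\begin{lemma}\label{atcritical}
At $t=t_c$ the sequence $\tilde u_m$ has a limit $\tilde u_\infty,$ and
\[
C_0:=\lim_{m\to\infty}m^\gamma v_m=\ee^{\gamma\psi(2\omega_0)}\,\tilde u_\infty=\frac{\chi_1I(1)}{\nu\,\Gamma(1-\gamma)}>0.
\]
\end{lemma}
\begin{proof}
Here $\eta_m=-\omega_0/(m+2\omega_0),$ so Lemma \ref{levinson} applies for every $w$ and $\tilde u_m$ converges. Also $\Pi_m=\exp\bigl(\gamma\psi(2\omega_0)-\gamma\psi(m+2\omega_0)\bigr).$ This gives the first expression for $C_0.$

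Let $V=\sum v_my^m$ and $D=\sum(u_m-v_m)y^m.$ The relation $(m+\omega_0)(u_m-v_m)=\omega_0v_m$ means $yD'+\omega_0D=\omega_0V,$ and \eqref{renewal} means $D=f-(1-p)V.$ With $G=f/p-D$ we have $V=G/(1-p)-f/p,$ and the differential equation becomes
\[
yG'+\omega_0\Bigl(2+\frac p{1-p}\Bigr)G=y\Bigl(\frac fp\Bigr)'+2\omega_0\frac fp.
\]
This says $(y^{2\omega_0}G/\chi)'=I'.$ Since $G=O(1/y)$ at the origin, we obtain for $0<y<1$
\begin{equation}\label{V}
V(y)=\frac{y^{-2\omega_0}\chi(y)I(y)}{1-p(y)}-\frac{f(y)}{p(y)}.
\end{equation}
So $(1-y)^{1-\gamma}V(y)\to\chi_1I(1)/\nu$ as $y\uparrow1.$ As $m^\gamma v_m\to C_0,$ the same limit equals $C_0\Gamma(1-\gamma).$ This gives the second expression.

The series $B\,V(y)=S(x_*y,\hat x)$ has non-negative coefficients, so $C_0\ge0.$ Suppose that $I(1)=0.$ Then near $y=1$ the function $I(y)$ is $(1-y)^{1-\gamma}$ times an analytic function, and \eqref{V} shows that $V$ is analytic at 1. By Pringsheim's theorem, $S(X,\hat x)<\infty$ for some $X\in(x_*,\hat x).$ But $E(X)E(\hat x)>1,$ so $e_m(X)e_m(\hat x)>1$ for some $m.$ Take a walk counted by $S$ whose width and height are at least $m.$ Append $k$ pairs consisting of a west phase and a south phase, all ending in the south-west corner. The total weight of these extensions is at least $(e_m(X)e_m(\hat x))^k.$ Hence $S(X,\hat x)=\infty,$ a contradiction.
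\end{proof}

The other end of the range is described by a Laplace transform. Still with $p$ taken at $t_c,$ let
\[
\Phi(\tau)=\frac{\chi(\ee^{-\tau})}{1-p(\ee^{-\tau})},\qquad \Psi(\xi)=\int_0^\infty \ee^{-\xi\tau}\Phi(\tau)\,d\tau\qquad(\re\xi>0).
\]
The function $\Phi$ is analytic for $\re\tau>0,$ positive for $\tau>0,$ and bounded as $\re\tau\to\infty.$ At the origin $\Phi(\tau)\sim\chi_1\tau^{\gamma-1}/\nu.$ Rotating the path of integration continues $\Psi$ to $|\arg\xi|<\pi,$ and Watson's lemma gives
\begin{equation}\label{watson}
\Psi(\xi)\sim\frac{\chi_1\Gamma(\gamma)}{\nu}\,\xi^{-\gamma}\qquad(\xi\to\infty,\ |\arg\xi|\le5\pi/6).
\end{equation}
We have $\frac{d}{d\tau}\chi(\ee^{-\tau})=\omega_0\,p(\ee^{-\tau})\Phi(\tau)$ and $\chi(1)=0.$ Integrating by parts in the identity $\Psi(\xi)-\sum_kp_k\Psi(\xi+k)=\int_0^\infty \ee^{-\xi\tau}\chi(\ee^{-\tau})\,d\tau$ therefore gives
\begin{equation}\label{Psirec}
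\Psi(\xi)=\Bigl(1+\frac{\omega_0}{\xi}\Bigr)\sum_{k\ge1}p_k\Psi(\xi+k).
\end{equation}
By analytic continuation this holds for $|\arg\xi|<\pi.$ Let $\mathcal H$ consist of the two rays $1-s\ee^{\pm\ii\pi/6},$ $s\ge0,$ oriented upwards. By \eqref{watson} and Jordan's lemma, the line $\re\xi=1$ in the Laplace inversion formula can be bent into $\mathcal H.$ Thus
\begin{equation}\label{inversion}
\frac1{2\pi\ii}\int_{\mathcal H}\Psi(\xi)\ee^{\Lambda\xi}\,d\xi=\Phi(\Lambda)=\frac{\chi(r)}{1-p(r)}>0.
\end{equation}

Now put $\bar w=w+2\omega_0$ and $\theta_w=\pi/(\bar w+1),$ and let $t(\theta_w)>t_c$ be the corresponding value of $t.$ We shall integrate along the two rays
\begin{equation}\label{rays}
\theta=\theta_w\left(1+\frac{s\,\ee^{\pm\ii\pi/6}}{\bar w+1}\right),\qquad s\ge0.
\end{equation}

\begin{lemma}\label{onrays}
For large $w$ the following holds on the rays \eqref{rays}, as long as $t\in\mathcal U.$
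\begin{enumerate}
\item $|t|$ increases with $s,$ and $|t|\ge t(\theta_w)\,\ee^{cs/w^3}.$
\item $|Q_w(t)|\le Cw^Cr^w\ee^{Cs/w}.$
\item For $s\le\log^2w$ we have $|v_w|\le C.$ For fixed $s,$
\[
\lim_{w\to\infty}v_w=C_1\Psi(1-s\ee^{\pm\ii\pi/6}),\qquad C_1=\frac{I(1)\sin\pi\gamma}{\pi}>0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=|\theta-\theta_w|=\pi s/(\bar w+1)^2.$ On the rays $|\arg(\theta\ee^{\pm\ii\pi/6})|\le\pi/3.$ So \eqref{ttheta} gives
\begin{equation}\label{growth}
\frac{d}{d\sigma}\log|t|\ge c|\theta|\ge c\max(\theta_w,\sigma),
\end{equation}
which proves the first assertion.

Let $0\le j\le w$ and $J=j+2\omega_0\ge j+1.$ The point $J\theta$ lies on a ray of direction $\ee^{\pm\ii\pi/6}$ starting at $J\theta_w=\pi-(w-j+1)\theta_w.$ Its distance from $(-\infty,0]$ is $J|\theta|.$ Its distance from $[\pi,\infty)$ is at least $\frac12\max((w-j+1)\theta_w,J\sigma).$ As $|\theta|\le\theta_w+\sigma,$ it follows that $\dist(J\theta,\pi\mathbb Z)\ge|\theta|/(4\delta_j).$ Replacing $\omega_0$ by $\omega$ moves the point by $O(|\theta|^3)$ only. Hence \eqref{etabound} gives
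\begin{equation}\label{etaray}
|\eta_j|\le C(\delta_j+|\theta|).
\end{equation}
Since $w|\theta|\le\pi+Cs/w,$ the second assertion follows from \eqref{renewal} and \eqref{gronwall}.

Now let $s\le\log^2w.$ Then $|\theta|\le C/w\le C\delta_j,$ so Lemma \ref{levinson} applies by \eqref{etaray}. Write $\theta=\pi/(\bar w+\xi),$ so that
\begin{equation}\label{xi}
\xi=1-\frac{s\ee^{\pm\ii\pi/6}}{1+s\ee^{\pm\ii\pi/6}/(\bar w+1)}=1-s\ee^{\pm\ii\pi/6}+O(s^2/w).
\end{equation}
The function $H(x)=\pi\cot\pi x-1/x+1/(1-x)$ is analytic near $[0,1].$ It satisfies $H(1-x)=-H(x),$ so $\int_0^1H=0.$ Since $\omega=\omega_0+O(w^{-2}),$ formula \eqref{eta} gives, uniformly for $0\le j\le w,$
\[
\eta_j=-\omega_0\left(\frac1{j+2\omega_0}-\frac1{w-j+\xi}+\frac{H(j/w)}{w}\right)+O\left(\frac{1+|\xi|}{w^2}\right).
\]
Fix $i\ge0$ and sum over $j<w-i.$ The terms $\log w$ of the two harmonic sums cancel, and the Riemann sum of $H$ tends to zero. With $\alpha=1/\nu+O(w^{-2})$ we get, uniformly in $s\le\log^2w,$
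\begin{equation}\label{Piend}
\Pi_{w-i}=(1+o(1))\exp\bigl(\gamma\psi(2\omega_0)-\gamma\psi(i+1+\xi)\bigr).
\end{equation}
Recall that $\psi(x)=\log x+O(1/|x|)$ for $x\to\infty$ in any closed sector avoiding the negative axis. So $\Pi_w$ is bounded, and hence so is $v_w.$

Finally fix $s,$ and let $\xi$ now denote the limit $1-s\ee^{\pm\ii\pi/6}.$ By Lemma \ref{levinson}, $|v_{w-i}|\le C(i+1)^C$ for $0\le i\le w.$ Take any subsequence of values of $w$ along which $v_{w-i}$ converges for every $i,$ say to $\phi_i.$ It suffices to show that $\phi_0=C_1\Psi(\xi).$ By \eqref{renewal}, \eqref{expo} and dominated convergence,
\begin{equation}\label{phirec}
\phi_i=\Bigl(1+\frac{\omega_0}{\xi+i}\Bigr)\sum_{k\ge1}p_k\phi_{i+k},
\end{equation}
with $p_k$ taken at $t_c.$ For fixed $i$ we have $\tilde u_i(t)\to\tilde u_i(t_c),$ and $|\tilde u_{w-i}-\tilde u_i|\le C/i$ by Lemma \ref{levinson}. So \eqref{Piend} and Lemma \ref{atcritical} show that $i^\gamma\phi_i\to C_0.$

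By the reflection formula, $C_0=C_1\chi_1\Gamma(\gamma)/\nu.$ In view of \eqref{watson} and \eqref{Psirec}, the differences $\epsilon_i=\phi_i-C_1\Psi(\xi+i)$ satisfy \eqref{phirec} and are $o(i^{-\gamma}).$ For $i>-\re\xi$ consider the ratios $|\epsilon_i|/\Psi(\re\xi+i).$ They tend to zero. By \eqref{Psirec} and
\[
\Bigl|1+\frac{\omega_0}{\xi+i}\Bigr|\le1+\frac{\omega_0}{\re\xi+i},
\]
each ratio is at most a convex combination of later ones. If the ratios were not all zero, the last index attaining their maximum would contradict this. So $\epsilon_i=0$ for large $i,$ and then for all $i$ by \eqref{phirec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Analyticity in a slit disc follows from Lemmas \ref{reduction} and \ref{slit}. For the asymptotics consider the convex function $\varphi(x)=\Lambda x+An/x^2.$ It is minimal at $w_*=(2An/\Lambda)^{1/3},$ where
\[
\varphi(w_*)=\kappa n^{1/3},\qquad \varphi''(w_*)=3\Lambda/w_*.
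\]
Call $w$ \emph{central} if $|w-w_*|\le n^{1/6}\log n.$

\smallskip
\noindent
\emph{Non-central widths.} Each fixed $Q_w$ has radius of convergence greater than $t_c,$ so finitely many $w$ can be ignored. For large $w,$ \eqref{ttheta} gives $\log(t(\theta_w)/t_c)\ge A/(\bar w+2)^2.$ As $Q_w$ has non-negative coefficients, Lemma \ref{onrays} with $s=0$ yields
\[
[t^n]Q_w\le Q_w(t(\theta_w))\,t(\theta_w)^{-n}\le Cw^C\mu^n\ee^{-\varphi(\bar w+2)}.
\]
For non-central $w\le n,$ convexity gives $\varphi(\bar w+2)\ge\kappa n^{1/3}+c\log^2n.$ For $w>n$ we use $\varphi(\bar w+2)\ge\Lambda w.$ So the non-central $w$ contribute $O(\mu^n\ee^{-\kappa n^{1/3}-c\log^2n})$ in total.

\smallskip
\noindent
\emph{Central widths.} Fix $t_2\in(t_c,t_1)$ close to $t_c.$ By \eqref{growth}, for large $w$ the images of the rays \eqref{rays} reach the circle $|t|=t_2$ inside $\mathcal U,$ at points bounded away from the real axis. Close them up by the long arc of that circle. The enclosed region meets the slit only in $[t_c,t(\theta_w)].$ The function $Q_w$ has no pole there, since $0<(m+2\omega)\theta<\pi$ for $m\le w$ and $0<\theta\le\theta_w.$ So Cauchy's formula for $[t^n]Q_w$ applies to this contour.

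By Lemma \ref{slit} the arc contributes $O(t_2^{-n}).$ Since $n/w^3$ is bounded above and below, Lemma \ref{onrays} shows that the part of the rays with $s>\log^2w$ contributes $O(\mu^n\ee^{-\varphi(\bar w)-c\log^2n}).$ On the remaining part we use the variable $\xi$ of \eqref{xi}. By \eqref{ttheta},
\[
\log\frac t{t_c}=\frac A{\bar w^2}-\frac{2A\xi}{\bar w^3}+O\left(\frac{(1+|\xi|)^2}{w^4}\right),\qquad \frac{2An}{\bar w^3}=\Lambda+O(n^{-1/6}\log n).
\]
Hence, uniformly for central $w$ and $s\le\log^2w,$
\[
Q_w(t)\,\frac{dt}{t^{n+1}}=-(1+o(1))\,B(t_c)\,r^{-2\omega_0}\,\frac\Lambda n\,\mu^n\ee^{-\varphi(\bar w)}\;v_w\,\ee^{\Lambda\xi}\,d\xi.
\]
When $t$ crosses the real axis upwards, $\xi$ crosses it downwards, which cancels the sign. By Lemma \ref{onrays}, dominated convergence in $s$ and \eqref{inversion},
\[
[t^n]Q_w\sim B(t_c)\,C_1\,r^{-2\omega_0}\,\Phi(\Lambda)\,\frac\Lambda n\,\mu^n\ee^{-\varphi(\bar w)},
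\]
uniformly for central $w.$

\smallskip
\noindent
\emph{Summation.} Laplace's method gives
\[
\frac\Lambda n\sum_{w\text{ central}}\ee^{-\varphi(\bar w)}\sim\frac\Lambda n\sqrt{\frac{2\pi w_*}{3\Lambda}}\;\ee^{-\kappa n^{1/3}}=\frac23\sqrt{\pi\kappa}\;n^{-5/6}\,\ee^{-\kappa n^{1/3}}.
\]
This determines $[t^n]Q$ asymptotically, and in particular $[t^{n-1}]Q/[t^n]Q\to t_c.$ For such a series, multiplication by a series $K$ with larger radius of convergence and $K(t_c)\neq0$ multiplies the coefficients asymptotically by $K(t_c)$ \cite[Theorem VI.12]{FS}. So Lemma \ref{reduction} gives \eqref{asymp} with
\begin{equation}\label{amplitude}
C_*=\frac23\sqrt{\frac\kappa\pi}\;K(t_c)\,\frac{1-\zeta}{\zeta}\,\frac{\chi(r)}{r^{2\omega_0}(1-p(r))}\,I(1)\sin\pi\gamma>0.
\end{equation}

\smallskip
\noindent
\emph{Non-D-finiteness.} We use the theorem of Andr\'e, Chudnovsky and Katz in the following form, see \cite{And} and \cite[Section 2.2]{Gar}. Let a D-finite series have integer coefficients and a finite positive radius of convergence $t_c.$ Then near $t_c$ it is a finite sum of terms $(t_c-t)^\beta\log^k(t_c-t)\,g(t),$ with $\beta\in\mathbb Q,$ $k\in\mathbb Z_{\ge0}$ and $g$ analytic at $t_c.$

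If such a sum is not analytic at $t_c,$ then repeated differentiation of its leading non-analytic term shows that some derivative is unbounded as $t\uparrow t_c.$ By Pringsheim's theorem $PP(t)$ is singular at $t_c.$ By \eqref{asymp}, however, $\sum_nn^k\,pp^{(n)}t_c^n<\infty$ for every $k,$ so all its derivatives are bounded on $[0,t_c).$ Hence $PP(t)$ is not D-finite.
\end{proof}

\section{Conclusion}
We have obtained the half-perimeter generating function of unrestricted prudent polygons, shown that it is not D-finite, and determined the asymptotics of its coefficients. The square root singularity of the two-sided and three-sided classes does not survive in the full class.

The proof suggests the following picture, which we do not claim as a theorem. A large PP first descends a distance of order $n$ in a corridor of width about $w_*\approx4.27\,n^{1/3}.$ It then climbs to the top of its box in one long west phase, returns to the vertical axis in one long north phase, and closes with a straight segment. On the scale $n$ it should therefore look like a triangle.

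The poles of the functions $e_m(x_2)$ are dense in an interval to the right of $t_c.$ We expect this interval to be a natural boundary of $PP(t),$ but we have not excluded cancellations among these poles.

\end{document}
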